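\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand\dep{\operatorname{dep}}
\newcommand\gdep{\operatorname{gdep}}
\newcommand\Exc{\operatorname{Exc}}
\newcommand\ord{\operatorname{ord}}
\newcommand\cO{{\mathcal O}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title{Optimal bounds for factoring birational maps of $3$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of J.~A.~Chen, every step of the minimal model program for terminal $3$-folds is a composition of flops, blow-downs to smooth curves, and contractions to points with minimal discrepancy or their inverses. We prove an effective version for an arbitrary sequence of steps. If $m$ is the generalized depth of the source plus the number of contracted divisors, then $\binom{m+1}{2}$ flops and $O(m^2)$ maps in all are enough. The bound on the number of flops is attained for every $m$.
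\end{abstract}
\maketitle

\section{Introduction}

The minimal model program simplifies a terminal $3$-fold by flips and divisorial contractions. These maps come in many complicated families, and one way to compute with them is to break them into a few standard pieces. Chen and Hacon did this for flips and for contractions to curves \cite{CH}. J.~A.~Chen then treated contractions to points \cite{C14, C15}. The outcome, which is the main theorem of \cite{C15}, is that every flip and every divisorial contraction has a factorization in the following sense.

\begin{defn}\label{deffac}
A {\it factorization} of length $n$ of a birational map $X\dashrightarrow X'$ is a decomposition
$$X=X_0\dashrightarrow X_1\dashrightarrow\ldots\dashrightarrow X_n=X'$$
into {\it elementary} maps. These are:
\begin{enumerate}
\item a divisorial contraction to a point with minimal discrepancy;
\item the inverse of such a contraction, called an {\it extraction};
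\item a blow-down to a smooth curve in the smooth locus;
\item a flop of an extremal ray.
\end{enumerate}
\end{defn}

Later H.-K.~Chen showed that flops can be dispensed with if smooth curves may also be blown up \cite{HK1}. He also studied the behavior under the program of the {\it generalized depth} $\gdep(X)$, the least number of extractions that resolve $X$ \cite{HK2}. Its analogue for reaching a Gorenstein model is the {\it depth} $\dep(X)$ of \cite{CH}. For a smooth projective $3$-fold, the number of steps of the program is bounded linearly by the Picard number \cite{CZ}. The proof in \cite{C15}, however, is a nested induction on depth and discrepancy, and comes with no estimate for the number of elementary maps. We supply such an estimate, and find the exact number of flops needed in the worst case.

\begin{thm}[=Main Theorem]\label{main}
Let $\phi\colon X\dashrightarrow X'$ be a composition of flips and divisorial contractions of $\bQ$-factorial terminal quasi-projective $3$-folds. Let $\rho$ be the number of divisorial contractions, and put $m=\gdep(X)+\rho$.
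\begin{enumerate}
\item The map $\phi$ has a factorization with at most $\binom{m+1}{2}$ flops, with at most $\binom{m+1}{2}$ extractions, all over singular points, and of length at most $3\binom{m+1}{2}+\rho$. If $\phi$ ends with a divisorial contraction, then $\binom{m+1}{2}$ can be replaced by $\binom m2$.
\item If no step contracts a divisor onto a singular curve, then {\rm (1)} also holds with $m=\dep(X)+\rho$.
\item For every $m\ge1$ there is such a map $\phi$, with $X$ and $X'$ smooth, all of whose factorizations contain at least $\binom{m+1}{2}$ flops.
\end{enumerate}
\end{thm}

The growth is quadratic already for a single step, and for morphisms of smooth $3$-folds.

\begin{cor}\label{cor}
\begin{enumerate}
\item A flip or divisorial contraction with source $X$ has a factorization with at most $\binom{d+1}{2}$ flops and of length at most $3\binom{d+1}{2}+1$. Here $d=\gdep(X)$ for a contraction to a singular curve, and $d=\dep(X)$ otherwise. The blowup of $\bC^3$ with weights $(1,n,n+1)$ has $d=2n-1$ and needs at least $\binom n2$ flops.
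\item A projective birational morphism of smooth $3$-folds of relative Picard number $\rho$ has a factorization with at most $\binom\rho2$ flops and of length at most $3\binom\rho2+\rho$. For $\rho=2n$ there is one which needs at least $\binom n2$ flops.
\end{enumerate}
\end{cor}

\begin{rem}
The lower bounds hold for all factorizations in the sense of Definition \ref{deffac}, including those that blow up smooth points. They are not claimed when blowups of curves are allowed. The examples are projective over an affine variety. We determine the worst total length only up to an asymptotic factor $3$. For a single step we leave the leading constant for flops between $\frac18$ and $\frac12$.
\end{rem}

For the upper bound we use the factoring diagrams constructed in \cite{CH, C14, C15}:
\begin{equation}\tag{$\ddagger$}\label{dia}
\begin{array}{ccccc}
Y & & \dashrightarrow & & Y^\sharp\\[2pt]
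{\scriptstyle g}\big\downarrow\ & & & & \ \big\downarrow{\scriptstyle g^\sharp}\\[2pt]
X & \xrightarrow{\ f\ } & W & \xleftarrow{\ f^\sharp\ } & X^\sharp .
\end{array}
\end{equation}
As in \cite{CH, CZ, HK2}, we follow the sum of the Picard number and a depth. We need more than its monotonicity: it has to drop strictly between $X$ and $X^\sharp$, so that the flop in the top row is paid for. An intersection number which is invariant under flops gives this, apart from a few exceptional contractions. We show that the images of the exceptional ones never have to be blown up again, and we work with a depth that ignores them.

For the lower bound we prove that, over an affine toric base, every factorization of a toric map is toric up to blowups of smooth points. The flops can then be counted in a triangulated lattice strip.

\section{notations and preliminary}

A {\it $3$-fold} is a quasi-projective complex threefold with $\bQ$-factorial terminal singularities. The bases of small contractions and the affine variety of Section \ref{toric} are only assumed normal. Flips, flops and divisorial contractions are extremal. A {\it step} is a flip or a divisorial contraction.

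A {\it $w$-morphism} is a divisorial contraction with discrepancy $\frac1r$ to a singular point of index $r\ge1$. The contractions in Definition \ref{deffac}(1) are the $w$-morphisms and the ordinary blow-downs to smooth points. Every $3$-fold is resolved by a sequence of $w$-morphisms \cite{C16}. A contraction to a point is the blowup of an ideal supported at that point, so these notions depend only on analytic germs. Cyclic quotient points are counted among the $cA/r$ points.

\begin{defn}
A point is {\it inert} if it is smooth, or Gorenstein of type $cD$ or $cE$, or a $cE/2$ point which is the image of a divisorial contraction with non-minimal discrepancy. Let $\mu(X)$ be the least length of a sequence of $w$-morphisms $X_k\to\ldots\to X_0=X$ such that all points of $X_k$ are inert. Borrowing a term from \cite{HK2}, we call a $w$-morphism $Y\to X$ {\it strict} if $\mu(Y)=\mu(X)-1$.
\end{defn}

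Thus $\mu(X)\le\gdep(X)$, and $\mu(X)$ is a sum of local terms $\mu(P)$ which vanish exactly at the inert points.

\begin{prop}\label{depth}
\begin{enumerate}
\item If $Y\to X$ is a $w$-morphism, then $\mu(X)\le\mu(Y)+1$. Over every point which is not inert there is a strict $w$-morphism.
\item Flops preserve $\mu$.
\item At a cyclic quotient point of index $r$, each of $\mu$, $\dep$ and $\gdep$ equals $r-1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) follows from the definition. Flops preserve the analytic types of the singular points \cite{Ko}, which gives (2). By \cite{Ka}, the only divisorial contraction to $\frac1r(b,-b,1)$, where $0<b<r$, is the Kawamata blowup with weights $\frac1r(b,r-b,1)$. It leaves quotient points of indices $b$ and $r-b$, so (3) follows by induction.
\end{proof}

\begin{lem}\label{strict}
Every $w$-morphism over a point of type $cA/r$ with $r\ge2$, $cAx/2$, $cAx/4$ or $cD/3$ is strict.
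\end{lem}

\begin{proof}
One of them is strict, so it suffices to see that $\mu(Y)$ is the same for all $w$-morphisms $Y\to X$ over the point. These are listed by Hayakawa in \cite[\S\S6--9]{Ha99}.

\noindent{\bf Case $cA/r$.} The point is $(xy+h(z^r,u)=0)\subset\bC^4/\frac1r(b,-b,1,0)$. The $w$-morphisms have weights
\begin{equation}\label{cAr}
\tfrac1r(r_1,r_2,1,r),\qquad r_1\equiv b \ (\mathrm{mod}\ r),\qquad r_1+r_2=r\ord h .
\end{equation}
The $z$-chart and the $u$-chart do not depend on $(r_1,r_2)$. The two remaining points of the exceptional divisor are quotient points of indices $r_1$ and $r_2$, and together they contribute $r\ord h-2$.

\noindent{\bf Case $cAx/r$.} The equation is $x^2+y^2+h(z,u)=0$. There is either one $w$-morphism, or there are two which are exchanged by changing the sign of $x$ or $y$.

\noindent{\bf Case $cD/3$.} Over a point of type $cD/3$-3 there is one $w$-morphism. Type $cD/3$-1 is $u^2+x^3+yz(y+z)=0$. It has three, one for each linear factor of $yz(y+z)$, and they are permuted by linear automorphisms. Type $cD/3$-2 is
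$$\big(u^2+x^3+yz^2+xy^4\alpha(y^3)+y^6\beta(y^3)=0\big)\subset\bC^4_{x,y,z,u}/\tfrac13(2,1,1,0).$$
It has two, $Y_1$ and $Y_2$, with weights $\frac13(2,1,4,3)$ and $\frac13(2,4,1,3)$. Let $\nu$ be the sum of the $\mu(P)$ over the points with $y=0$ of
$$G=\big(u^2+x^3+yz^2+x\alpha(y)+\beta(y)=0\big).$$
The $y$-chart of $Y_1$ is $G$. There is one more singular point $P_1$ on $Y_1$, and a single singular point $P_2$ on $Y_2$. They are the following $cAx/4$ points in $\bC^4/\frac14(2,1,1,3)$:
$$P_1\cong(u^2+x^3+yz=0),\qquad P_2=\big(u^2+x^3+z^2+xy^4\alpha(y^4)+y^6\beta(y^4)=0\big).$$
Over both, the weights $\frac14(2,1,5,3)$ give a $w$-morphism, which is strict by the previous case. Over $P_1$ it leaves one quotient point of index $5$. Over $P_2$ its $y$-chart is $G$, and the only other singularity is a quotient point of index $5$. So the local contribution to $\mu(Y_i)$ is $5+\nu$ for $i=1,2$.
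\end{proof}

\begin{defn}
Let $f\colon X\to W$ be a flipping or divisorial contraction. A {\it factoring diagram} for $f$ is a diagram \eqref{dia} over $W$ in which
\begin{itemize}
\item $g$ is a $w$-morphism over a point $Q\in\Exc(f)$, with exceptional divisor $F$;
\item $Y\dashrightarrow Y^\sharp$ consists of at most one flop followed by a sequence, possibly empty, of flips;
\item $g^\sharp$ is a divisorial contraction.
\end{itemize}
If $f$ is small, then $X^\sharp$ is to be the flip of $X$. If $f$ contracts a divisor $E$, then $g^\sharp$ is to contract the transform of $E$, and $f^\sharp$ is to be a divisorial contraction of the transform of $F$ to a point.

The diagram is {\it strict} if $g$ is strict. It is {\it idle} if its top row contains no flip and $g^\sharp$ is a $w$-morphism.
\end{defn}

The diagrams of \cite{CH, C14, C15} come from the $2$-ray game, which we recall in the divisorial case (cf.\ \cite[Lemma 3.1]{HK2}). The proof also explains why only the first map in the top row of those diagrams can be a flop.

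\begin{lem}\label{2ray}
Let $f\colon X\to W$ be a divisorial contraction of $E$, and let $g\colon Y\to X$ be a $w$-morphism over $Q\in E$. Suppose that $-K_Y$ is nef over $W$, and that the $K_Y$-trivial curves contracted over $W$ do not cover the transform $E_Y$ of $E$. Then $g$ extends to a factoring diagram.
\end{lem}

\begin{proof}
The cone $\overline{NE}(Y/W)$ has two rays. Contract the one which does not belong to $g$. It is either $K$-negative, or $K$-trivial and small. As long as the contraction is small, flip or flop it, and continue with the ray other than the one just created.

Since $W$ is terminal, the negativity lemma shows that neither $K$ nor the transform of $E$ is nef over $W$ on any of these models. A newly created ray is $K$-nonnegative, so all rays contracted after the first are $K$-negative. By termination of flips we reach a divisorial contraction $g^\sharp$. The divisor $E_Y$ is positive on the ray of $g$. Inductively, its transform is negative on each contracted ray and positive on each created ray. Hence $g^\sharp$ contracts it. Finally $X^\sharp\to W$ has relative Picard number one and contracts the transform of $F$, whose discrepancy is positive.
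\end{proof}

\section{flips and divisorial contractions to curves}

We use the following theorem of Chen and Hacon. See \cite[Theorems 3.1, 3.3]{CH}, and for this formulation \cite[\S5]{C15} and \cite[\S2.4]{HK2}.

\begin{thm}\label{CH}
Let $f\colon X\to W$ be a flipping contraction, or a divisorial contraction to a curve such that $X$ is not Gorenstein along $\Exc(f)$. Then $f$ has a factoring diagram in which $Q$ is a non-Gorenstein point of highest index on $\Exc(f)$. If $Q$ is not of type $cA/r$ or $cAx/r$, then $g$ may be any $w$-morphism over $Q$.
\end{thm}

We must check that $Q$ is not inert. The method is that of Mori and Koll\'ar--Mori \cite{Mo88, KM}; neighborhoods of index two are studied in detail in \cite[\S4]{KM}.

\begin{lem}\label{inert}
Let $f\colon X\to W$ be a flipping contraction or a divisorial contraction to a curve. Let $C$ be an irreducible curve in a fiber, and suppose that $X$ has index at most $2$ at every point of $C$. Then $C$ contains no inert $cE/2$ point.
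\end{lem}

\begin{proof}
Suppose that $P\in C$ is such a point. By \cite[Theorem 1.2]{Ha05} it has the form
$$\big(\varphi=x^2+\psi(y,z,u)=0\big)\subset\bC^4/\tfrac12(1,0,1,1),$$
where $\psi$ is invariant, contains $z^4$, and has order at least $8$ for the weights $(3,2,1)$ on $(y,z,u)$. An invariant monomial $y^iz^ju^k$ has $2i+j+k$ even. It follows that $2i+j+k\ge6$ for every monomial of $\psi$ other than $z^4$. In particular
\begin{equation}\label{wt}
\varphi\text{ has order at least $6$ for the weights }(3,2,\tfrac32,1)\text{ on }(x,y,z,u).
\end{equation}

{\bf 1.} We have $C\cong\bP^1$ and $K_X\cdot C=-1+\sum w_{P'}(0)$ by \cite[(2.3.2)]{Mo88}. Here the sum is over the non-Gorenstein points $P'\in C$, and $w_{P'}(0)\in\frac12\bZ_{>0}$ is the least order along $C$ of an odd function on the canonical cover. Since $K_X\cdot C<0$, the point $P$ is the only non-Gorenstein point on $C$, and $w_P(0)=\frac12$. So $K_X\cdot C=-\frac12$, and the preimage of $C$ in the canonical cover is a smooth curve with an odd parameter.

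On this curve $x,z,u$ are odd series and $y$ is even. If $z$ had order $1$, then $\psi$ would have order $4$, which is impossible for $-x^2$. So $z$ and then $x$ have order at least $3$, and $u$ is a parameter. After subtracting series in $u$ from $x,y,z$, the curve is the $u$-axis and \eqref{wt} still holds. The part of $\varphi$ which is linear in $x,y,z$ is $\alpha(u)x+\beta(u)y+\gamma(u)z$. Here $\alpha,\gamma$ are odd, $\beta$ is even, and the orders of $\alpha,\beta,\gamma$ are at least $3,4,5$. Let $\ell\ge3$ be the least of these three orders.

{\bf 2.} We work with sheaves on the orbifold given by the canonical cover at $P$. Let $\cC\cong\bP(1,2)$ be the orbifold curve over $C$, and $I$ its ideal. Vector bundles on $\cC$ are sums of line bundles $\cO(d)$ with $d\in\frac12\bZ$, and $\cO(d)$ has the cohomology of $\cO_{\bP^1}(\lfloor d\rfloor)$. Since $R^1f_*\omega_X=0$ and the fibers of $f$ have dimension at most one,
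\begin{equation}\label{van}
H^1(\omega_X\otimes\cO/J)=0\quad\text{for every ideal $J$ with zero set $\cC$.}
\end{equation}
Let $I^{(2)}$ be the symbolic square of $I$ and let $\cF=I/I^{(2)}$, a bundle of rank two. As $\omega_X|_\cC=\cO(-\frac12)$ has no sections, \eqref{van} gives $H^1(\omega_X\otimes\cF)=0$. So both summands of $\cF$ have degree at least $-\frac12$.

The natural map $\omega_\cC\otimes\det\cF\to\omega_X|_\cC$ vanishes like $u^\ell$ at $P$, and it vanishes at every other singular point of $X$ on $C$. Since $\deg\omega_\cC=-\frac32$, we get $\deg\cF=1-\frac\ell2-k$, where $k$ is at least the number of those other points. Hence $k=0$, and one of the following holds.
\begin{itemize}
\item $\ell=3$ and $\cF=\cO\oplus\cO(-\frac12)$, with local basis $y,z$ at $P$. Let $A$ be the first summand, and put $(\xi,\eta)=(x,y)$.
\item $\ell=4$ and $\cF=\cO(-\frac12)^{\oplus2}$, with local basis $x,z$ at $P$. Let $A$ be the summand whose fiber at $P$ is spanned by $x$, and put $(\xi,\eta)=(y,x)$.
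\end{itemize}
In both cases $B=\cF/A$ is $\cO(-\frac12)$.

{\bf 3.} Condition \eqref{wt} survives adding $a(u)z$ to $y$ with $a$ odd, and adding $a(u)z$ to $x$ with $a$ even and $a(0)=0$. By such a change of $\eta$ we arrange that $\eta$ generates $A$ near $P$. By such a change of $\xi$ we then arrange that $\gamma=0$. The coefficient $c(u)$ of $z^2$ in $\varphi$ is even, so it has order at least $4\ge\ell$ by \eqref{wt}. Therefore
$$\varphi\equiv u^\ell\theta \mod (x,y)I+(z^3),\qquad \theta=u^{-\ell}(\alpha x+\beta y+cz^2),$$
where $\theta$ is holomorphic and its coefficient of $\xi$ is a unit. Near $P$ we have $I^{(2)}=(\theta)+I^2$.

Let $I_A\subset I$ be the preimage of $A$, so that $I_A=(x,y,z^2)$ near $P$. Let $J$ be obtained from $I\cdot I_A$ by removing embedded points. Then $I^{(2)}/J$ is a line bundle on $\cC$, and multiplication gives a map $B^{\otimes2}\to I^{(2)}/J$. This map is onto away from $P$, where $X$ is smooth along $C$. At $P$ we have $u^\ell\theta\in I\cdot I_A$, so $\theta\in J$ and the map is onto there too. Thus $I^{(2)}/J\cong\cO(-1)$, and
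$$\chi(\omega_X\otimes\cO/J)=\chi(\cO(-\tfrac12))+\chi(\omega_X\otimes\cF)+\chi(\cO(-\tfrac32))=0+0-1 .$$
This contradicts \eqref{van}.
\end{proof}

\begin{prop}\label{curves}
Let $f\colon X\to W$ be a flipping contraction, or a divisorial contraction to a curve which is not elementary. Then $f$ has a strict factoring diagram which is not idle.
\end{prop}

\begin{proof}
Suppose first that Theorem \ref{CH} applies. By Lemma \ref{inert}, $Q$ is not inert. If $Q$ is of type $cA/r$ or $cAx/r$, then $g$ is strict by Lemma \ref{strict}. Otherwise we are free to choose a strict $g$.

In the remaining case $f$ is divisorial and $X$ is Gorenstein along $E$. By \cite{Mo82, Cu}, $f$ is the blowup of a local complete intersection curve in the smooth locus of $W$, and the singular points of $X$ on $E$ are of type $cA$. There is such a point $Q$, since $f$ is not elementary. Let $g$ be a strict $w$-morphism over $Q$; it has discrepancy $1$. The fiber $l$ through $Q$ is a smooth rational curve with $K_X\cdot l=-1$. A function which restricts to a parameter of $l$ at $Q$ vanishes along $F$, so the transform $l_Y$ satisfies $F\cdot l_Y\le1$. Hence $K_Y\cdot l_Y\le0$. All other curves contracted over $W$ are $K_Y$-negative, and Lemma \ref{2ray} applies.

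If $f$ is divisorial, then $g^\sharp$ contracts a divisor onto a curve, so the diagram is not idle. Suppose that $f$ is small and the diagram is idle. One ray of $\overline{NE}(Y^\sharp/W)$ belongs to $g^\sharp$. The other is the flopped ray, or belongs to $g$ if $Y^\sharp=Y$. So $-K_{Y^\sharp}$ is nef over $W$. But $g^\sharp$ contracts a divisor to a point with positive discrepancy, so the transform on $Y^\sharp$ of a flipped curve of $X^\sharp$ is $K$-positive. This is a contradiction.
\end{proof}

\section{divisorial contractions to points}

Let $f\colon X\to W$ contract a divisor $E$ to a point $P$ of index $n$, with non-minimal discrepancy $e$. Given a factoring diagram, let $p$ be the index of $Q$ and write
$$K_Y=g^*K_X+\tfrac1pF,\qquad g^*E=E_Y+\tfrac qpF,\qquad \gamma=F^3/p^3 .$$
The discrepancy of $f^\sharp$ is $e'=\frac1p+e\frac qp$. We collect what we need from the case by case constructions of \cite{C14} and \cite[\S\S4--5]{C15}. The labels Ia--IIg are those of \cite[Table A]{C15}.

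\begin{thm}[J.~A.~Chen]\label{chen}
The contraction $f$ has a factoring diagram in which $E$ is not Cartier at $Q$, and $Q$ is of type $cA/p$, $cAx/4$ or $cD/3$. Moreover one of the following holds.
\begin{itemize}
\item[(A)] $P$ is of type $cD$, $cE$ or $cE/2$, and $f^\sharp$ has minimal discrepancy {\rm (IIb, IIc, IIe,} and the case $cE/2${\rm )}.
\item[(B)] $n=1$ and $e'<e$ {\rm (Ia--Id, IIa, IId)}.
\item[(C)] $n>1$, and if $g^\sharp$ contracts a divisor to a point, then its discrepancy is $e-e'$ {\rm (}the cases $cA/n$ and $cD/2${\rm )}.
\item[(D)] $P$ is of type $cD$, $e\in\{2,4\}$, and $e'$ is odd {\rm (IIf, IIg)}.
\end{itemize}
\end{thm}

Case Ia is understood to include the weights $(1,1,k)$. For these $Y^\sharp=Y$, the map $g^\sharp$ contracts $E_Y$ to a curve, and $f^\sharp$ has weights $(1,1,k-1)$.

The contractions in (B), (C), (D) are of ordinary type or of type e1, e2, e3 in Kawakita's classification. His numerical data \cite[Table 2]{Kk}, together with Case IId of \cite{C15} for the last line, read as follows. At a $cA/p$ point the group acts with weights $\frac1p(b,-b,1,0)$, where $0<b\le\frac p2$.

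\medskip
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
type & $Q$ & $q$ & $eE^3$\\
\hline
ordinary & cyclic quotient & $q\equiv\pm b \pmod p$ & $1/p+1/r$, some $r\ge1$\\
e2 & $cA/p$ & $q\equiv\pm b\pmod p$ & $2/p$\\
e1 & cyclic quotient & $q\equiv\pm2b\pmod p$ & $4/p$\\
e3 & $cAx/4$ & $q=1$, with $\gamma=1/20$ & $3/4$\\
\hline
\end{tabular}
\end{center}
\medskip

\begin{prop}\label{points}
The diagram of Theorem \ref{chen} is strict. If it is idle, then $P$ is inert and $f^\sharp$ has minimal discrepancy.
\end{prop}

\begin{proof}
Strictness follows from Lemma \ref{strict}. The second assertion is clear in case (A). We show that the diagram is not idle in the other cases. First we claim that
\begin{equation}\label{ineq}
eE^3>q(p-q)\gamma .
\end{equation}
This is clear if $q\ge p$, and for type e3. Otherwise $Q$ is of type $cA/p$, and \eqref{cAr} gives
$$\gamma=\frac1{p^2}\Big(\frac1{r_1}+\frac1{r_2}\Big)\le\frac1{p\,b(p-b)} .$$
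In the first two lines of the table $q(p-q)=b(p-b)$ and $eE^3>\frac1p$. In the third line $q(p-q)=2b(p-2b)<4b(p-b)$. This proves \eqref{ineq}.

Suppose that the diagram is idle. Let $c\le1$ be the discrepancy of $g^\sharp$. Write the pullback to $Y^\sharp$ of the exceptional divisor of $f^\sharp$ as $F^\sharp+\lambda E^\sharp$, where $E^\sharp,F^\sharp$ are the transforms of $E,F$ and $\lambda>0$. As $E^\sharp$ is contracted to a point,
$$K_{Y^\sharp}\cdot E^\sharp\cdot(F^\sharp+\lambda E^\sharp)=0 .$$
A flop does not change this number, because the canonical class is pulled back from the base of the flop and can be moved off the exceptional curves. On $Y$ we have
$$K_Y\cdot E_Y\cdot F=-pq\gamma,\qquad K_Y\cdot E_Y^2=eE^3+q^2\gamma .$$
By \eqref{ineq} it follows that
$$\lambda=\frac{pq\gamma}{eE^3+q^2\gamma}<1,\qquad\text{and so}\qquad c=e-\lambda e'>e-e' .$$
This excludes (C). It also excludes (B), where $e-e'\ge1$.

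In case (D) it gives $e'\ge e$, hence $e'\ge e+1$ by parity, and then $q>p$. So every function vanishing at $P$ has order at least $q/p>1$ along $F$. Now $f^\sharp$ is a contraction to a $cD$ point with odd discrepancy at least $3$, so it is of type Ic, Id or IId. The first two are weighted blowups in which a coordinate has order $1$ along the exceptional divisor. Thus $f^\sharp$ is of type IId. By \cite[Case IId]{C15}, its exceptional divisor contains just one non-Gorenstein point, there is just one $w$-morphism over that point, and the divisor it extracts has discrepancy $1$ over $W$. Since $\lambda$ is not an integer, the center of $g^\sharp$ is not Gorenstein. So this divisor is $E$, contrary to $e\ge2$.
\end{proof}

\section{toric maps}\label{toric}

Let $W$ be the affine toric variety of a three-dimensional cone in $\bZ^3\otimes\mathbb R$. A {\it toric model} is a $\bQ$-factorial terminal toric variety $T$ given by a subdivision of this cone. Repeated Kawamata blowups give a well defined toric resolution $\widetilde T\to T$, the economic resolution (cf.\ \cite{Da}). It changes only the interiors of the singular three-dimensional cones.

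Elementary maps do not change the ring of regular functions. So if a factorization starts from a $3$-fold which is proper and birational over $W$, then all its terms are proper over $W$, and all its maps are maps over $W$.

\begin{prop}\label{rigid}
Let $Z$ be a $3$-fold with a morphism $\pi\colon Z\to T$ to a toric model which is a sequence of blowups of smooth points. Let $Z\dashrightarrow Z'$ be elementary. Then $Z'$ has such a morphism to a toric model $T'$, and $\widetilde T\dashrightarrow\widetilde T'$ is the identity, a toric Atiyah flop, or a toric blow-down to a smooth center.
\end{prop}

\begin{proof}
Write $\pi$ as $Z=Z_k\to\ldots\to Z_0=T$, and fix an ample divisor $H$ on $Z$. Call a prime divisor on $Z_j$ {\it marked} if it is exceptional over $T$ or is the transform of an invariant divisor. A marked divisor is normal, and it is smooth wherever $Z_j$ is.

\noindent{\bf Case 1. An extraction.} If its center is a smooth point, take $T'=T$. Otherwise $\pi$ is an isomorphism near the center, and the extraction is the Kawamata blowup. Let $T'$ be the same blowup of $T$. Then $\widetilde T'=\widetilde T$.

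\noindent{\bf Case 2. A contraction of a divisor $G$.} As $G$ is exceptional over $W$, it is marked. We claim that no center of $\pi$ lies on the transform of $G$, on any $Z_j$ where this is a divisor. Otherwise the last such blowup cuts out on $G$ a $(-1)$-curve $l$ with $G\cdot l=1$. Then $G$ is not contracted to a point, so it is a $\bP^1$-bundle whose fibers $l'$ have $G\cdot l'=-1$. As it contains $l$, it is the ruled surface $\mathbb F_1$. The irreducible curves in $|l+l'|$ sweep out a dense subset of $G$ and have degree $0$ against $G$. So their class is nonnegative on every effective divisor of $Z$. But $-H$ is linearly equivalent to an effective divisor, since $Z$ is birational and proper over an affine variety. This proves the claim.

If $G$ is $\pi$-exceptional, it is therefore a plane, and $Z'$ is obtained by omitting one blowup. Take $T'=T$. Otherwise $G$ is disjoint from $\Exc(\pi)$, and the contraction descends by gluing to a contraction $T\to T'$. By Blanchard's lemma the torus action descends too, so $T'$ is a toric model. Either $T\to T'$ is a Kawamata blowup and $\widetilde T'=\widetilde T$, or it is the blowup of an invariant point or curve in the smooth locus, and then so is $\widetilde T\to\widetilde T'$.

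\noindent{\bf Case 3. A flop.} Let $C$ be a flopping curve, and let $j$ be least such that the image $C_j$ of $C$ in $Z_j$ is a curve. There is a marked divisor $D$ on $Z_j$ with $D\cdot C_j<0$. If $j>0$, take the new exceptional plane. If $j=0$, then $\pi_*H\cdot C_0\ge H\cdot C>0$, so some invariant divisor has nonzero degree on $C_0$. A character in the interior of the dual cone of $W$ vanishes along all invariant divisors, so one of them has negative degree.

Suppose that $C$ meets $\Exc(\pi)$. Then some later center lies on the transform of $C_j$. This is clear for $j=0$, and for $j>0$ it follows from $K_{Z_j}\cdot C_j<0=K_Z\cdot C$. Hence the transform $D_Z$ of $D$ satisfies
$$K_{D_Z}\cdot C=D_Z\cdot C\le D\cdot C_j-1<-1 .$$
On the minimal resolution of $D_Z$, the transform of $C$ has canonical degree at most $-2$, and so nonnegative self-intersection. This is impossible, because the flopping contraction is birational on $D_Z$ and contracts $C$.

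So we may regard $C$ as a curve on $T$. It has negative self-intersection on the toric surface $D$, hence it is invariant. Let it correspond to the wall between the cones $\langle a,b,c\rangle$ and $\langle a,b,d\rangle$. It is contractible on both invariant divisors $D_a,D_b$ containing it, so both have negative degree on it. Since $K_T\cdot C=0$, the four rays span a terminal cone which is not simplicial. The only such toric singularity is the ordinary double point \cite[\S2]{FSTU}. Thus both cones are regular and $a+b=c+d$. Every flopping curve is numerically proportional to $C$, so it lies in $D_a\cap D_b=C$. We take for $T'$ the Atiyah flop of $C$.
\end{proof}

Now consider the vectors
$$p_i=(i,0,1),\quad q_j=(j,1,1)\quad(i,j\in\bZ),\qquad u=(0,1,0),\quad w=(1,-1,0).$$
For a smooth toric model $V$ whose rays are among these, put
$$\Phi(V)=\sum\max(0,\,j-i-1),$$
the sum being over the cones of $V$ of the form $\langle p_i,p_{i+1},q_j\rangle$.

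\begin{cor}\label{count}
Let $X,X'$ be quasi-projective toric models. Suppose that the rays of $\widetilde X$ and $\widetilde X'$ are among the vectors above, and that $X'$ contains no complete surface. Then every factorization of $X\dashrightarrow X'$ has at least $\Phi(\widetilde X)-\Phi(\widetilde X')$ flops.
\end{cor}

\begin{proof}
Apply Proposition \ref{rigid} along the factorization, starting with $T=X$. The last toric model is $X'$, because $X'$ contains no complete surface. We obtain a chain of toric Atiyah flops and smooth blow-downs from $\widetilde X$ to $\widetilde X'$, with one Atiyah flop for each flop of the factorization. No new rays appear.

Consider a flop $a+b=c+d$. If $u$ or $w$ took part, then by the third coordinate the relation would be of the form $a+u=c+w$, and the second coordinate excludes this. So the relation is $p_i+q_{j+1}=p_{i+1}+q_j$. The only effect on the sum is to exchange $\langle p_i,p_{i+1},q_j\rangle$ and $\langle p_i,p_{i+1},q_{j+1}\rangle$. Thus $\Phi$ changes by at most $1$.

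A blow-down removes a ray $v=a+u$, $a+w$ or $a+u+w$, where $a$ and $v$ have third coordinate $1$. The new cones contain $u$ or $w$ and contribute nothing. A removed cone containing neither $u$ nor $w$ contains both $a$ and $v$, and then $(a,v)$ is $(p_j,q_j)$ or $(q_j,p_{j+1})$. If this cone is $\langle p_i,p_{i+1},q_j\rangle$, then $j\le i+1$. So $\Phi$ is unchanged.
\end{proof}

The examples use two kinds of singular cones, both of type $\frac1r(1,-1,1)$:
$$\begin{array}{lll}
\langle p_i,q_j,u\rangle, & r=j-i, & p_i+(r-1)q_j+u=r\,q_{j-1};\\[2pt]
\langle p_i,q_j,w\rangle, & r=j-i+1, & (r-1)p_i+q_j+w=r\,p_{i+1}.
\end{array}$$
By these relations, the economic resolution of the first inserts $q_{j-1},\ldots,q_{i+1}$ and contributes nothing to $\Phi$. That of the second inserts $p_{i+1},\ldots,p_j$, and its cones not containing $w$ are $\langle p_k,p_{k+1},q_j\rangle$ for $i\le k<j$.

\begin{exa}\label{flips}
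Let $m\ge1$ and let $W$ be given by $\langle p_0,p_m,q_{m+1},u\rangle$. For $0\le k\le m$, let $X_k$ have the maximal cones
$$\langle p_i,p_{i+1},u\rangle\ \ (0\le i<k),\qquad\langle p_k,q_{m+1},u\rangle,\qquad\langle p_i,p_{i+1},q_{m+1}\rangle\ \ (k\le i<m).$$
This fan comes from cutting a convex polygon along noncrossing chords, so $X_k$ is projective over $W$ and contains no complete surface. The middle cone has index $m-k+1$ and the others are regular. In particular $X_m$ is smooth. The relation
$$(m-k)\,p_k+q_{m+1}=(m-k+1)\,p_{k+1}+u$$
shows that $X_k\dashrightarrow X_{k+1}$ is a flip. We have
$$\Phi(\widetilde X_k)=\sum_{i=k}^{m-1}(m-i)=\binom{m-k+1}{2}.$$
So both $X_0\dashrightarrow X_m$ and $\widetilde X_0\dashrightarrow X_m$ need at least $\binom{m+1}{2}$ flops.
\end{exa}

\begin{exa}\label{wbl}
Let $W=\bC^3$ be given by $\langle p_0,w,u\rangle$. Let $X$ be the star subdivision at $q_n=p_0+nw+(n+1)u$, which is the blowup with weights $(1,n,n+1)$. The cones $\langle p_0,q_n,u\rangle$ and $\langle p_0,q_n,w\rangle$ have indices $n$ and $n+1$, and the third cone is regular. Hence $\dep(X)=2n-1$, the morphism $\widetilde X\to W$ has relative Picard number $2n$, and
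$$\Phi(\widetilde X)=\sum_{i=0}^{n-1}(n-i-1)=\binom n2,\qquad\Phi(W)=0 .$$
So both $X\to W$ and $\widetilde X\to W$ need at least $\binom n2$ flops.
\end{exa}

\section{proof of the main theorem}

Let $N(\phi)$ be the least $N$ such that $\phi$ has a factorization with at most $N$ flops and at most $N$ extractions, all over singular points. It is subadditive under composition. Put $t(k)=k(k+1)/2$, which is nondecreasing on the integers $k\ge-1$. The {\it drop} of a step $\sigma\colon X\dashrightarrow X'$ is
$$\delta(\sigma)=\begin{cases}\mu(X)-\mu(X')&\text{for a flip,}\\ \mu(X)+1-\mu(X')&\text{for a divisorial contraction.}\end{cases}$$

\begin{prop}\label{step}
For every step $\sigma\colon X\dashrightarrow X'$:
\begin{enumerate}
\item $\delta(\sigma)\ge0$, and $\delta(\sigma)\ge1$ unless $\sigma$ is a $w$-morphism;
\item $N(\sigma)\le t(\mu(X))-t(\mu(X)-\delta(\sigma))$.
\end{enumerate}
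\end{prop}

\begin{proof}
We use induction on $d=\mu(X)$.

{\bf 1.} Suppose that $\sigma$ is elementary. Then $N(\sigma)=0$. A blow-down to a smooth point or curve has drop $1$, and a $w$-morphism has nonnegative drop by Proposition \ref{depth}.

{\bf 2.} Otherwise take the strict factoring diagram of Proposition \ref{curves} or \ref{points}. In particular $d\ge1$. Let $Z$ be the flop of $Y$ if the top row begins with a flop, and let $Z=Y$ if not. Then $\mu(Z)=d-1$. The induction hypothesis applies in turn to the flips from $Z$ to $Y^\sharp$, each of which lowers $\mu$, and then to $g^\sharp$. Put $d^\sharp=\mu(X^\sharp)$. The drops of these steps add up to $d-d^\sharp$, so $d^\sharp\le d$. Adding their estimates, and counting $g$ and the possible flop, we obtain
\begin{equation}\label{link}
N(X\dashrightarrow X^\sharp)\le1+t(d-1)-t(d^\sharp-1)=t(d)-t(d^\sharp)+1-(d-d^\sharp).
\end{equation}

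{\bf 3.} Suppose that $d^\sharp<d$. Then the right side of \eqref{link} is at most $t(d)-t(d^\sharp)$, which proves both assertions for a flip. For a divisorial contraction, the induction hypothesis applies also to $f^\sharp$. It gives $\delta(\sigma)=d-d^\sharp+\delta(f^\sharp)\ge1$ and
$$N(\sigma)\le t(d)-t(d^\sharp)+t(d^\sharp)-t(d^\sharp-\delta(f^\sharp))=t(d)-t(d-\delta(\sigma)).$$

{\bf 4.} Suppose that $d^\sharp=d$. By (1) for the steps from $Z$ to $X^\sharp$, the diagram is idle. By Propositions \ref{curves} and \ref{points}, $\sigma$ contracts a divisor to an inert point and $f^\sharp$ is elementary. So $N(\sigma)\le1$. Since the point is inert, $\mu(X')\le d$ and $\delta(\sigma)\ge1$. Hence $t(d)-t(d-\delta(\sigma))\ge d\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf 1.} Write $\phi$ as a sequence of steps $\sigma_i\colon X_i\dashrightarrow X_{i+1}$ for $0\le i<k$. Let $h_i$ be $\mu(X_i)$ plus the number of divisorial contractions among $\sigma_i,\ldots,\sigma_{k-1}$. Then $h_0\le m$ and $h_i-h_{i+1}=\delta(\sigma_i)\ge0$. As $\mu(X_i)\le h_i$, Proposition \ref{step} gives
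$$N(\sigma_i)\le\sum_{0\le j<\delta(\sigma_i)}(\mu(X_i)-j)\le t(h_i)-t(h_{i+1}).$$
Therefore $N(\phi)\le t(m)-t(\mu(X'))\le\binom{m+1}{2}$. If the last step is a divisorial contraction, then $\mu(X_i)\le h_i-1$ for all $i<k$, and the same computation gives $N(\phi)\le t(m-1)=\binom m2$. In any factorization the number of contractions exceeds the number of extractions by $\rho$. So the length is at most $3N(\phi)+\rho$. This proves (1).

{\bf 2.} Call a step {\it tame} if it does not contract a divisor onto a singular curve. We claim that all steps in our factoring diagram of a tame step are tame. We need only consider the case where $g^\sharp$ contracts a divisor onto a curve $\Gamma$.

If $f$ is small, then $\Gamma$ is a flipped curve, so $\Gamma\cong\bP^1$. If $f$ contracts a divisor onto a smooth curve, then $\Gamma$ maps finitely and birationally onto that curve, so it is smooth. Let $f$ contract $E$ to a point $P$. Over a neighborhood of $P$, a general $S\in|-K_X|$ has Du Val singularities \cite[Theorem 1.5]{Kk}. Then $(X,S)$ and $(W,f_*S)$ are canonical and crepant to each other. The divisor $E$ has discrepancy $0$ for these pairs. So does $F$, since $S$ passes through the non-Gorenstein point $Q$. Hence the transform $S^\sharp\subset X^\sharp$ of $S$ is normal and contains $\Gamma$. Thus $\Gamma$ is an exceptional curve of a partial resolution of a Du Val point, and $\Gamma\cong\bP^1$. This proves the claim.

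Now declare the Gorenstein $cA$ points to be inert as well. The resulting invariant $\mu$ is at most $\dep$. The only place where these points had to be non-inert was the Gorenstein case of Proposition \ref{curves}. That case does not arise for a tame step, since the blowup of a smooth curve in the smooth locus is elementary. So the proof of Proposition \ref{step} goes through for tame steps with the new $\mu$, and the computation above gives (2).

{\bf 3.} The map $\widetilde X_0\dashrightarrow X_m$ of Example \ref{flips} has smooth source and target, and consists of $m$ divisorial contractions followed by $m$ flips. It needs at least $\binom{m+1}{2}$ flops. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (1), apply Theorem \ref{main} with $m=d$ to a flip and with $m=d+1$ to a divisorial contraction. For (2), run the minimal model program over the target. It ends with the target after $\rho$ divisorial contractions, and its last step is divisorial. The lower bounds are Example \ref{wbl}.
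\end{proof}

\end{document}
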